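\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\X{{\mathcal X}}
\def\one{{\bf 1}}
\def\proof{\noindent{\bf Proof. }}
\def\qed{\hfill$\square$\medskip}

\begin{document}

\title{The height of a one-dimensional interface\\ moving above a wall}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
A lattice line flips its corners up and down at equal rates and may not cross a
wall. Dunlop, Ferrari and Fontes proved that, if the line starts flat on the
wall, its mean height at time $t$ is between $c_1t^{1/4}$ and
$c_2t^{1/4}\log t$. We give a short proof which also removes the logarithm: for
$t\ge1$,
\[
\tfrac17\,t^{1/4}-2\;\le\;\E\xi_t(0)\;\le\;\bigl(\E\xi_t(0)^2\bigr)^{1/2}
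\;\le\;7\,t^{1/4}.
\]
Both bounds come from a comparison with a stationary line on a finite interval,
through the maximum principle for the discrete heat equation.

\section{Introduction}

Write $\N=\{0,1,2,\dots\}$. An interface above the wall is an element of
\[
\X=\{\xi\in\N^\Z:\ |\xi(x+1)-\xi(x)|=1\text{ and }\xi(x)\equiv x
\ (\mathrm{mod}\ 2)\text{ for all }x\}.
\]
The \emph{wall process} $\xi_t$ is the Markov process on $\X$ with generator
\begin{equation}\label{gen}
{\mathcal L}f(\xi)=\frac12\sum_{x\in\Z}\one\{\xi(x)+\Delta\xi(x)\ge0\}\,
\bigl[f(\xi+\Delta\xi(x)\,\delta_x)-f(\xi)\bigr],
\end{equation}
where $\Delta\xi(x)=\xi(x-1)-2\xi(x)+\xi(x+1)$ and $\delta_x$ is the indicator
function of the site $x$. Thus each local minimum rises by two units at rate
$\frac12$, and each local maximum falls by two units at rate $\frac12$ unless
this would make it negative. The process starts from the lowest element of $\X$,
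the \emph{flat configuration}
\begin{equation}\label{flat}
\xi_0(x)=x\bmod 2 .
\end{equation}
We prove the following bounds.

\begin{thm}\label{main}
For every $t\ge1$, the process with generator \eqref{gen} and initial
configuration \eqref{flat} satisfies
\begin{equation}\label{bounds}
\tfrac17\,t^{1/4}-2\;\le\;\E\xi_t(0)\;\le\;\bigl(\E\xi_t(0)^2\bigr)^{1/2}
\;\le\;7\,t^{1/4}.
\end{equation}
\end{thm}

This contains the main theorem of Dunlop, Ferrari and Fontes (2002), namely
\[
c_1t^{1/4}\le\E\xi_t(0)\le c_2t^{1/4}\log t\qquad\text{for large }t:
\]
take $c_1=1/14$, $c_2=7$ and $t\ge28^4$. It also shows that the behavior
$\E\xi_t(0)^2\sim t^{1/2}\log t$, suggested by the simulations in that paper,
does not persist as $t\to\infty$.

The rise of the interface is a dynamic form of entropic repulsion, for which
Lipowsky (1985) predicted the exponent $1/4$. Dunlop, Ferrari and Fontes compare
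$\xi_t$ with the process without a wall. They map the latter to the simple
exclusion process, find the asymptotic variance of the flux by duality, and
bound its exponential moments by a correlation inequality. Their logarithm comes
from lifting the comparison process until it misses the wall throughout a large
space-time box. Ferrari, Fontes, Niederhauser and Vachkovskaia (2004) used the
same scheme for a related model, the serial harness, and obtained the upper
bound $Ct^{1/4}\sqrt{\log t}$ in dimension one. We know of no earlier proof of
an upper bound of order $t^{1/4}$ for \eqref{gen}.

More is known in equilibrium. There the rescaled interface converges to a
reflected stochastic heat equation, as shown by Etheridge and Labb\'e (2015) on
a segment and by Faug\`ere and Labb\'e (2025) on a half-line with a pinned
endpoint. The reversible measure in the second paper is the law of the random
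walk conditioned to stay nonnegative; see Bertoin and Doney (1994) for this
walk. We use the same measure, restricted to a finite interval.

The use of the heat equation to control two coupled lattice paths is due to
Wilson (2004). Caputo, Martinelli and Toninelli (2008) apply it to ordered paths
above a wall, following a remark of Martin and Randall. Lemma~\ref{comp} below
is a version of this idea for paths which need not be ordered. It rests on the
two-point case of a classical rearrangement inequality (Lorentz, 1953).

Our strategy is to let the comparison process feel the wall too. We couple
$\xi_t$ with a stationary \emph{pinned process} $\eta_t$ on an interval whose
length is of order $\sqrt t$, so that its heights are of order $t^{1/4}$.
Suitable convex functions of $\xi-\eta$ have expectations which are subsolutions
of the heat equation. For the upper bound, the excess of $\xi$ over $\eta$ is
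initially zero and enters only through the endpoints, so at the midpoint it is
at most half the size of $\xi$ at the endpoints. But $\xi$ has the same law at
these three sites, and the estimate closes on itself. For the lower bound, the
excess of $\eta$ over $\xi$ drains out through the endpoint where $\eta$
vanishes. In each case a quadratic polynomial serves as a barrier.

Section~2 constructs the two processes and bounds the moments of the pinned one.
Section~3 proves the comparison lemma and Theorem~\ref{main}. No result from the
papers above is needed.

\section{The pinned process and the conditioned walk}

\noindent{\bf Graphical construction.}
Attach to each site two Poisson processes of rate $\frac12$, all independent,
and call their points \emph{up marks} and \emph{down marks}. At a mark at $x$,
replace the current height $\xi(x)$ by $U_x\xi$ if the mark is up and by
$D_x\xi$ if it is down, where, with $a=\xi(x-1)$ and $b=\xi(x+1)$,
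\begin{equation}\label{update}
U_x\xi=(a\wedge b)+1,\qquad D_x\xi=\bigl((a\vee b)-1\bigr)\vee\xi_0(x).
\end{equation}
These are the highest and the lowest values permitted by the neighbors and the
wall. Indeed, if $a\ne b$ or $a=b=0$, both equal $\xi(x)$; if $a=b>0$, they are
$a+1$ and $a-1$. So the rule produces the generator \eqref{gen}. It is well
defined because the sites with no mark in $[0,t]$ almost surely cut $\Z$ into
finite intervals.

We record two consequences. First, \eqref{flat} and the law of the marks are
invariant under even shifts, so
\begin{equation}\label{shift}
\xi_s(x)\text{ has the same law as }\xi_s(0)\text{ for every even }x.
\end{equation}
Second, $\sup_{s\le t}\xi_s(x)$ is at most one plus twice the number of marks at
$x$ in $[0,t]$, and hence has finite moments of all orders.

\medskip
\noindent{\bf Pinned process.}
Fix an integer $L\ge2$. Independently of the marks, let $(R_x)$ be the Markov
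chain on $\{1,2,\dots\}$ with $R_0=1$ and
\[
\P(R_{x+1}=r\pm1\mid R_x=r)=\frac{r\pm1}{2r}.
\]
Set $\eta_0(x)=R_x-1$ for $0\le x\le L$; this is the conditioned walk. Let
$\eta_s$ evolve by the rule \eqref{update} at the sites $0<x<L$, using the same
marks as $\xi_s$, and keep its heights at $0$ and $L$ fixed. Notice that
$\eta_s(0)=0$, $\eta_s(x)\equiv x\ (\mathrm{mod}\ 2)$ and
$\xi_0(x)\le\eta_s(x)\le x$.

\begin{lemma}\label{moments}
For all $s\ge0$ and $0\le x\le L$,
\begin{equation}\label{mom}
\E\eta_s(x)\ge\sqrt{2x}-1,\qquad \E\eta_s(x)^2\le3x .
\end{equation}
\end{lemma}

\proof
The transition probabilities of $R$ telescope: each nonnegative nearest neighbor
path $\eta$ on $\{0,\dots,L\}$ with $\eta(0)=0$ has probability
$2^{-L}(\eta(L)+1)$. A flip does not change this weight, and it has the same
rate as the reverse flip. Hence the finite Markov chain $\eta_s$ is stationary,
and we may take $s=0$.

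Directly from the transition probabilities,
\[
\E(R_{x+1}\mid R_x)=R_x+1/R_x,\qquad \E(R_{x+1}^2\mid R_x)=R_x^2+3 .
\]
By the first identity and Jensen's inequality, $\E R_{x+1}\ge\E R_x+1/\E R_x$.
Squaring gives $(\E R_{x+1})^2\ge(\E R_x)^2+2$, so $\E R_x\ge\sqrt{2x}$. By the
second identity, $\E(R_x-1)^2\le\E R_x^2-1=3x$. \qed

\section{Coupling the wall and the pinned processes}

Let $G:\R\to[0,\infty)$ be a convex function of polynomial growth with $G(0)=0$,
and put
\[
w(s,x)=\E\,G\bigl(\xi_s(x)-\eta_s(x)\bigr),\qquad s\ge0,\quad 0\le x\le L .
\]
We shall need only $G(y)=(y^+)^2$ and $G(y)=(-y)^+$.

\begin{lemma}\label{comp}
Let $g:[0,t]\times\{0,\dots,L\}\to\R$ be continuously differentiable in time,
with $\partial_sg\ge\frac12\Delta g$ for $0<x<L$. If $w\le g$ at $s=0$ and at
$x\in\{0,L\}$, then $w\le g$ on all of $[0,t]\times\{0,\dots,L\}$.
\end{lemma}

\proof
Fix $0<x<L$ and configurations $\xi$, $\eta$. Let $a,b$ be the heights of $\xi$
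at $x-1,x+1$, and let $a',b'$ be those of $\eta$. We claim that
\begin{align}
G(U_x\xi-U_x\eta)+G(D_x\xi-D_x\eta)
&\le G(a\wedge b-a'\wedge b')+G(a\vee b-a'\vee b')\nonumber\\
&\le G(a-a')+G(b-b').\label{sort}
\end{align}
For the first inequality, $U_x\xi-U_x\eta=a\wedge b-a'\wedge b'$. Also
$D_x\xi-D_x\eta$ lies between $0$ and $a\vee b-a'\vee b'$, because
$u\mapsto(u-1)\vee\xi_0(x)$ is nondecreasing and $1$-Lipschitz. This suffices,
since $G(\theta y)\le G(y)$ for $0\le\theta\le1$. For the second inequality we
may assume by symmetry that $a\le b$. If $a'\le b'$ there is equality. If
$a'>b'$, the numbers $a-b'$ and $b-a'$ lie in $[a-a',\,b-b']$ and have the same
sum as the endpoints of this interval, so the inequality follows from convexity.

The moment bound after \eqref{shift} makes $w$ finite and continuous in time,
and justifies Dynkin's formula. As the heights at $x$ change only at the marks
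at $x$, that formula and \eqref{sort} give
\begin{equation}\label{heat}
\begin{split}
\partial_sw(s,x)&=\tfrac12\,\E\bigl[G(U_x\xi_s-U_x\eta_s)
+G(D_x\xi_s-D_x\eta_s)\bigr]-w(s,x)\\
&\le\tfrac12\bigl[w(s,x-1)+w(s,x+1)\bigr]-w(s,x)=\tfrac12\Delta w(s,x).
\end{split}
\end{equation}

The rest is the usual maximum principle. Let $\varepsilon>0$ and
$f=w-g-\varepsilon s$. A positive maximum of $f$ could only be attained at a
point with $s>0$ and $0<x<L$, and there $\partial_sf\ge0\ge\Delta f$. This is
impossible, since $\partial_sf\le\frac12\Delta f-\varepsilon$ by \eqref{heat}.
Hence $f\le0$, and we let $\varepsilon\to0$. \qed

\noindent{\bf Proof of Theorem \ref{main}.}
The middle inequality in \eqref{bounds} is Jensen's. Fix $t\ge1$.

\smallskip
\emph{Upper bound.} Write $\|\cdot\|_2$ for the norm of $L^2(\P)$ and let
\[
M=\sup_{s\le t}\|\xi_s(0)\|_2<\infty .
\]
Choose an even integer $n\in[2\sqrt t,4\sqrt t\,]$, and take $L=2n$ and
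$G(y)=(y^+)^2$. Then $w(0,x)=0$, because $\xi_0\le\eta_0$. For $s\le t$ both
$w(s,0)$ and $w(s,L)$ are at most $M^2$, by \eqref{shift} and $\eta_s\ge0$. So
Lemma~\ref{comp} applies to
\[
g(s,x)=M^2\,\frac{s+(x-n)^2}{n^2},
\]
which solves $\partial_sg=\frac12\Delta g$. It yields
$w(s,n)\le M^2s/n^2\le M^2/4$ for $s\le t$. Using \eqref{shift} and \eqref{mom},
\[
\|\xi_s(0)\|_2=\|\xi_s(n)\|_2
\le\|\eta_s(n)\|_2+\bigl\|(\xi_s(n)-\eta_s(n))^+\bigr\|_2
\le\sqrt{3n}+\frac M2 .
\]
Taking the supremum over $s\le t$, we get
$M\le2\sqrt{3n}\le\sqrt{48}\,t^{1/4}\le7\,t^{1/4}$.

\smallskip
\emph{Lower bound.} Let $k=\lfloor\sqrt t/48\rfloor$. Since
$\sqrt k+1\ge\sqrt{k+1}\ge t^{1/4}/7$, it is enough to show that
$\E\xi_t(0)\ge\sqrt k-1$, and we may assume $k\ge1$. Take $L=48k$ and
$G(y)=(-y)^+$, so that $w(s,x)=\E(\eta_s(x)-\xi_s(x))^+$. Since $\xi_s\ge0$, the
second bound in \eqref{mom} gives
\[
w(s,x)\le\E\eta_s(x)\le\sqrt{3x}.
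\]
In particular $w(s,0)=0$, and $w\le K:=\sqrt{3L}=12\sqrt k$ everywhere. Set
\[
g(s,x)=K\Bigl(1-\frac st+\frac{x(2L-x)}{L^2}\Bigr).
\]
For $s\le t$ and $0\le x\le L$ we have $g(0,x)\ge K$, $g(s,0)\ge0$ and
$g(s,L)\ge K$. Moreover $\partial_sg=-K/t\ge-K/L^2=\frac12\Delta g$, because
$L^2\le t$. By Lemma~\ref{comp},
\[
w(t,2k)\le g(t,2k)\le\frac{4kK}{L}=\sqrt k .
\]
Finally, by \eqref{shift} and the first bound in \eqref{mom},
\[
\E\xi_t(0)=\E\xi_t(2k)\ge\E\eta_t(2k)-w(t,2k)\ge(2\sqrt k-1)-\sqrt k=\sqrt k-1,
\]
as required. \qed

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{0pt}}

\item J. Bertoin, R. A. Doney (1994) On conditioning a random walk to stay
nonnegative. {\sl Ann. Probab.} {\bf 22}, 2152--2167.

\item P. Caputo, F. Martinelli, F. L. Toninelli (2008) On the approach to
equilibrium for a polymer with adsorption and repulsion.
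{\sl Electron. J. Probab.} {\bf 13}, 213--258.

\item F. M. Dunlop, P. A. Ferrari, L. R. G. Fontes (2002) A dynamic
one-dimensional interface interacting with a wall. {\sl J. Stat. Phys.}
{\bf 107}, 705--727. arXiv:math/0103049.

\item A. Etheridge, C. Labb\'e (2015) Scaling limits of weakly asymmetric
interfaces. {\sl Comm. Math. Phys.} {\bf 336}, 287--336.

\item P. Faug\`ere, C. Labb\'e (2025) Dynamical interface above a hard wall and
reflected SPDE on the half-line. arXiv:2509.03328.

\item P. A. Ferrari, L. R. G. Fontes, B. M. Niederhauser, M. Vachkovskaia (2004)
The serial harness interacting with a wall. {\sl Stochastic Process. Appl.}
{\bf 114}, 175--190.

\item R. Lipowsky (1985) Nonlinear growth of wetting layers. {\sl J. Phys. A}
{\bf 18}, L585--L590.

\item G. G. Lorentz (1953) An inequality for rearrangements.
{\sl Amer. Math. Monthly} {\bf 60}, 176--179.

\item D. B. Wilson (2004) Mixing times of lozenge tiling and card shuffling
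Markov chains. {\sl Ann. Appl. Probab.} {\bf 14}, 274--325.

\end{list}

\end{document}
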